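\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\supp}{supp}

\title{Iterated symplectomorphisms and rescaling of the Novikov variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
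Let $\phi$ be symplectically isotopic to the identity on a monotone or negatively monotone symplectic manifold. Kartal proved, under smoothness and generation hypotheses on the Fukaya category, that the rank of $HF(\phi^k(L),L')$ is independent of $k$ outside a finite set. We give a short proof. The automorphism $T\mapsto T^c$ of the Novikov field has the effect of multiplying the flux by $c$. This reduces every iterate to the case of small flux, where the Floer differential is a finite sum. The proof needs no $p$-adic analysis, no convolution of bimodules and no smoothness, and it applies to all real times. Its local step also yields Kartal's theorem for generic flux.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and results}
Follow the orbit of a point under an automorphism of an affine variety in characteristic zero, and record the times at which it visits a given subvariety. By a theorem of Bell \cite{Bell}, these times form a finite union of arithmetic progressions, up to a finite set. Seidel conjectured the same for the times at which the iterates of a Lagrangian under a symplectomorphism are isomorphic to a second Lagrangian (see \cite[\S1.1]{Kar20}). For symplectomorphisms in the identity component, Kartal \cite{Kar20} approached the conjecture through a theorem on ranks of Floer cohomology. Our aim is a short proof of that theorem.

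Floer cohomology is taken over the Novikov field $\Lambda=\bQ((T^\bR))$. A \emph{brane} is a closed oriented Lagrangian with a $Spin$ structure. For a closed $1$-form $\alpha$, we write $\phi^t_\alpha$ for the flow of the vector field $X_\alpha$ with $\omega(X_\alpha,\cdot)=\alpha$.

\begin{thm}\label{thm:main}
Let $(M,\omega)$ be a closed symplectic manifold with $[\omega]=2\kappa\, c_1(M)$, where $\kappa\neq0$ has either sign, and let $L,L'$ satisfy Assumption \ref{assump}. For every $\phi\in Symp^0(M,\omega)$, the dimension of $HF(\phi^k(L),L')$ takes a single value on the complement of a finite set of $k\in\bZ$. More precisely, for every closed $1$-form $\alpha$, the function $t\mapsto\dim HF(\phi_\alpha^t(L),L')$ equals its minimum at all but finitely many $t\in\bR$.
\end{thm}

\begin{assump}\label{assump}
The branes $L,L'$ are tautologically unobstructed and are split generated by branes $L_1,\dots,L_m$. All these branes have minimal Maslov number at least $3$. Moreover, either
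\begin{enumerate}
\item[(i)] every $L_i$ is monotone (area equals $\kappa$ times Maslov index on discs) and $\pi_1(L_i)$ has torsion image in $\pi_1(M)$, or
\item[(ii)] the $L_i$ are Bohr--Sommerfeld monotone (see Section \ref{sec:areas}).
\end{enumerate}
\end{assump}

The first assertion is \cite[Theorem 1.1]{Kar20}. There it is assumed in addition that the $L_i$ split generate the entire Fukaya category and that this category is homologically smooth. We use neither hypothesis.

We know of two earlier proofs. The original one embeds a field of definition into $\bQ_p$, constructs a $p$-adic analytic family of bimodules, and shows by semi-continuity that the family obeys a group law under convolution. It concludes with Strassman's theorem for two different primes. Kartal later replaced the $p$-adic disc by the algebraic torus $H^1(M;\mathbb G_m)$, and obtained the statement for real $t$ when $M$ is non-degenerate \cite[Corollary 1.5]{Kar21}. Both proofs go from small flux to large flux by means of the group law. We do this by a field automorphism instead, and the homological algebra that established the group law is no longer needed.

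\begin{exmp}
Let $L=L'$ be a Bohr--Sommerfeld monotone non-separating curve on a surface of genus at least two, and let $\ell=\int_L\alpha\neq0$. A small Hamiltonian push-off of $L$ meets $L$ twice and cuts out two bigons. The matrix that we construct below has a single non-zero entry, a unit multiple of $1-T^{t\ell}$. So the dimension is $2$ at $t=0$ and $0$ elsewhere. On a torus, by contrast, a rational translation makes the dimension periodic and non-constant.
\end{exmp}

The second theorem of \cite[\S5]{Kar20} trades monotonicity for genericity of the flux. It too follows from our local step, without smoothness or generation, and with $k=0$ as the only possible exception.

\begin{thm}\label{thm:generic}
Let $L,L'$ be branes in a closed symplectic manifold $M$ whose Floer theory is defined as in Section \ref{sec:conventions}. Let $G\subset\bR$ be the countable group of areas of compact oriented surfaces in $M$ each of whose boundary circles lies in $L$ or in $L'$. Suppose that $\phi$ is the endpoint of a symplectic isotopy whose flux has no non-zero period in $G$. Then $\dim HF(\phi^k(L),L')$ is the same for all $k\neq0$.
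\end{thm}

\subsection{Idea of the proof}
Consider a rigid disc $u$ with boundary on the Lagrangians $\phi^t_\alpha(L_i)$ and $L_j$. Once generators are normalized, monotonicity makes its weight $T^{t\,a(u)}$, where $a(u)$ is the integral of $\alpha$ along part of the boundary. By Fukaya's trick, the discs do not change when $t$ varies a little. So for $c$ near $1$, replacing $t$ by $ct$ changes all disc counts by the field automorphism $T\mapsto T^c$.

The Lagrangians $L,L'$ need not be monotone. However, they are described by twisted complexes $P,Q$ of the $L_i$, and the automorphism turns these into new twisted complexes $P^c,Q^c$. Hence
\[
c\longmapsto\dim H^*\hom(\phi_\alpha^{ct}(P^c),Q^c)
\]
is locally constant on $(0,\infty)$, and therefore constant. For small $c$ we may compute it using the discs at flux zero, of which there are finitely many. Undoing the automorphism, we find that one finite sum of matrices $\sum_uT^{t\,a(u)}M_u$ computes Floer cohomology for every $t$. Such a sum drops rank only finitely often.

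Rescaling the flux in small steps is an idea from Floer--Novikov theory. It goes back to L\^e and Ono \cite{LO} for fixed points (see \cite{Ono} for the non-monotone case), and Damian \cite{Dam} and Gadbled \cite{Gad} used it for a single exact or monotone Lagrangian in a cotangent bundle. What we add is to rescale the twisted complexes along with the flux. The finite matrix is essentially Kartal's twisted diagonal bimodule evaluated on $P$ and $Q$, and deducing the theorem from algebraic dependence on $T^t$ is the strategy of \cite{Kar21}. Fukaya's trick comes from \cite{Fuk}; for its use with families of diffeomorphisms, see \cite{Abo}. Our area computation is a form of the monotonicity of \cite[\S4.1]{WW}, written in the style of Seidel's balanced curves \cite{Sei11}.

\subsection{Outline of the paper}
Section \ref{sec:background} fixes conventions, replaces $L,L'$ by twisted complexes and computes areas. Section \ref{sec:local} contains Fukaya's trick. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. Section \ref{sec:generic}, on which nothing else depends, proves Theorem \ref{thm:generic}.

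\section{Background on Floer complexes and areas}\label{sec:background}

\subsection{Conventions and twisted complexes}\label{sec:conventions}
Let $\cF$ be the $\bZ/2$-graded Fukaya category with objects $L_1,\dots,L_m$, in the model of \cite[\S\S8--12]{Sei08}. Its morphism spaces are spanned by Hamiltonian chords, which we call \emph{generators}. Its operations count rigid solutions $u:S\to M$ of
\begin{equation}\label{eq:CR}
(du-Y)^{0,1}_J=0
\end{equation}
with weights $\pm T^{\omega(u)}$, where $\omega(u)=\int_Su^*\omega$. Here $S$ is a disc with strip-like ends and Lagrangian labels, $J=(J_z)_{z\in S}$ is a family of compatible almost complex structures, and $Y$ is a $1$-form on $S$ with values in Hamiltonian vector fields. On vectors tangent to $\partial S$, the values of $Y$ are tangent to the boundary condition. The \emph{thin part} of $S$ consists of the ends and of the necks of nearly degenerate discs. There $(Y,J)$ is the Floer datum of the adjacent pair of labels. We take all the $J_z$ from a $C^0$-bounded set.

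Our foundations are those of \cite{Kar20}. Namely, the Fukaya category is assumed to be defined by classical methods: generic consistent data are regular, and no spheres or discs bubble off in moduli spaces of dimension at most one. The conditions on Maslov numbers and unobstructedness serve only this purpose.

Let $\psi$ be a symplectomorphism. Regard the $\psi(L_i)$ as \emph{lower} labels and the $L_j$ as \emph{upper} labels. Call a disc \emph{mixed} if its labels, read from the output, are a non-empty string of lower labels followed by a non-empty string of upper labels. It has two mixed ends, namely the output and one input. Its \emph{lower boundary} $\partial_-u$ is the path from the output to that input, with the chords at the lower ends inserted.

On discs with only upper labels we use the data of $\cF$. On discs with only lower labels we use their push-forward by $\psi$. We extend these consistently by regular \emph{mixed data}. This gives an $A_\infty$-category made of two copies of $\cF$, with morphisms from the lower copy to the upper one. For twisted complexes $P,Q$ over $\cF$, let $C(\psi;P,Q)$ be the morphism complex from the lower copy of $P$ to the upper copy of $Q$.

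We allow two liberties in the mixed data: the $J_z$ need only be tame, and outside the thin part the vector fields $Y$ need not be Hamiltonian. Bubbles are $J_z$-holomorphic and do not see $Y$, so the only point to check is that area still bounds energy. In a holomorphic coordinate $\xi+i\eta$, put $w=\partial_\xi u-Y(\partial_\xi)$ and $|w|^2=\omega(w,Jw)$. By \eqref{eq:CR},
\[
\omega(\partial_\xi u,\partial_\eta u)=\omega\big(w+Y(\partial_\xi),\,Jw+Y(\partial_\eta)\big).
\]
On the thin part this is $|w|^2\pm\partial_\xi H(u)$, where $H$ is the Hamiltonian of the Floer datum, and the last term has bounded integral. The rest of $S$ varies in a compact family, and there the expression is at least $\frac12|w|^2-C$. Hence $\int|w|^2\leq2\omega(u)+C'$, with $C'$ depending only on the labels and the data. Compactness, transversality and gluing then apply as usual.

The reason for these liberties is that data can be \emph{transported} by a family $(g_z)_{z\in S}$ of diffeomorphisms of $M$. By the chain rule, $u\mapsto\big(z\mapsto g_z(u(z))\big)$ identifies the solutions for $(Y,J)$ with the solutions for
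\begin{equation}\label{eq:transport}
\big((g_z)_*Y+(d_zg_z)\circ g_z^{-1},\ (g_z)_*J_z\big).
\end{equation}
It also identifies the linearized problems, so it preserves regularity and signs.

The following invariance statement is standard (cf.\ \cite[\S10]{Sei08}). We recall the argument.

\begin{lem}\label{lem:invariance}
The dimension of $H^*C(\psi;P,Q)$ does not depend on the mixed data, and it does not change when $\psi$ is composed with a Hamiltonian diffeomorphism.
\end{lem}
\begin{proof}
Given two choices of mixed data, take two copies of each upper label. On upper discs use the data of $\cF$, ignoring the distinction between the copies. Use the first choice on mixed discs involving only first copies, use the second on those involving only second copies, and extend. The two copies of $Q$ are isomorphic, since the functor to $\cF$ that forgets the distinction is fully faithful. So they receive the same cohomological morphisms from the lower copy of $P$.

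Let $h_r$, $r\in[0,1]$, be a Hamiltonian isotopy. Choose consistent functions $b:S\to[0,1]$ that equal $1$ on the lower boundary and lower thin parts, equal $0$ on the upper ones, and depend only on the transverse coordinate on mixed thin parts. Transport by $h_{b(z)}$ turns mixed data for $\psi$ into mixed data for $h_1\psi$. Since the isotopy is Hamiltonian, areas change only by terms attached to the two mixed ends. Rescaling the mixed generators removes these terms.
\end{proof}

Fix a closed $1$-form $\alpha$. We say that $\psi$ \emph{has flux $t\alpha$} if it is the endpoint of a symplectic isotopy from the identity with flux $t[\alpha]$. By Banyaga's theorem \cite[Theorem 10.2.5]{MS}, any two such $\psi$ differ by a Hamiltonian diffeomorphism. We may therefore define
\[
r(t;P,Q)=\dim H^*C(\psi;P,Q),\qquad\psi\text{ of flux }t\alpha.
\]

\begin{lem}\label{lem:reduction}
There are twisted complexes $P,Q$ over $\cF$ such that $r(t;P,Q)=4\dim HF(\psi(L),L')$ for every $t$ and every $\psi$ of flux $t\alpha$.
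\end{lem}
\begin{proof}
Add $L$ and $L'$ to $\cF$. By assumption, some twisted complex $Z$ of the $L_i$ splits as $L\oplus Z'$. The cone $P$ of the endomorphism $0\oplus\mathrm{id}_{Z'}$ of $Z$ is a twisted complex of the $L_i$, and it is isomorphic to $L\oplus L[1]$. In the same way we find $Q\cong L'\oplus L'[1]$. Forming the lower and upper copies of the enlarged category, we see that $H^*C(\psi;P,Q)$ is a sum of four shifted copies of $HF(\psi(L),L')$.
\end{proof}

\subsection{Areas of discs and the action of $T\mapsto T^c$}\label{sec:areas}
Let $\pi:\Gr\to M$ be the bundle of oriented Lagrangian planes. The tangent planes of $L_i$ form a lift $\tilde L_i\subset\Gr$. Choose an integer $q\neq0$ and a unitary connection $\nabla$ on $\cL=(\det_\bC TM)^{\otimes q}$ with curvature $-2\pi i\frac{q}{2\kappa}\omega$. This is possible because $[\omega]=2\kappa c_1(M)$. An oriented Lagrangian plane determines a unit vector of $\det_\bC TM$, so $\pi^*\cL$ has a tautological unit section $\tau$. The $L_i$ are \emph{Bohr--Sommerfeld monotone} if $q$ and $\nabla$ can be chosen so that every $\tau|_{\tilde L_i}$ is homotopic to a flat unit section \cite[Remark 4.1.4]{WW}, \cite[\S2.1]{Kar20}. In case (ii) we make such a choice.

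Define a real $1$-form $\Theta$ on $\Gr$ by $\nabla\tau=-2\pi i\frac{q}{2\kappa}\Theta\otimes\tau$. Then $d\Theta=\pi^*\omega$. If $v$ is a disc in $M$, and $\gamma$ is a lift of its boundary to $\Gr$ with Maslov index $I$, then
\begin{equation}\label{eq:stokes}
\omega(v)=\kappa I+\int_\gamma\Theta.
\end{equation}
Indeed, by Stokes' theorem we may contract $v$ to a point. Then $\gamma$ lies in one fibre and $\tau$ makes $qI/2$ turns along it, so $\int_\gamma\Theta=-\kappa I$.

In both cases of Assumption \ref{assump}, \emph{$\Theta$ is exact on each $\tilde L_i$}. In case (ii), $\tau|_{\tilde L_i}$ is a flat section times the exponential of an imaginary function. In case (i), every loop in $L_i$ has a multiple that bounds a disc in $M$, so \eqref{eq:stokes} and monotonicity show that the periods vanish. Write $\Theta|_{\tilde L_i}=df_i$.

For a mixed disc $u$, set
\[
a(u)=\int_{\psi^{-1}(\partial_-u)}\alpha,
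\]
and set $a(u)=0$ for all other discs.

\begin{lem}\label{lem:area}
There is a real function $A$ on the generators of $\cF$ with the following property. For any $\psi$ of flux $t\alpha$ and any mixed data, $A$ extends from the two copies of $\cF$ to the mixed generators so that every rigid disc $u$, with inputs $x_1,\dots,x_d$ and output $y$, satisfies
\[
\omega(u)=\kappa+t\,a(u)+\sum_kA(x_k)-A(y).
\]
\end{lem}
\begin{proof}
Let $\tilde\psi$ be the lift of $\psi$ to $\Gr$. Cartan's formula along the lifted isotopy gives
\begin{equation}\label{eq:cartan}
\tilde\psi^*\Theta=\Theta+t\,\pi^*\alpha+dF
\end{equation}
for some function $F$. Lift each generator $x$ to a path $\tilde x$ in $\Gr$ joining the tangent planes at its endpoints. For lower generators, use the $\tilde\psi$-images of the lifts chosen for $\cF$. The boundary of $u$, closed up by the chords, then lifts to a loop $\gamma$. Let $I(u)$ be its Maslov index.

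By the index formula \cite[\S11]{Sei08}, there are integers $\iota(x)$, depending only on $x$ and its lift, such that the moduli space has dimension $I(u)+\iota(y)-\sum\iota(x_k)+d-2$ at $u$. They agree on the two copies of $\cF$. For rigid $u$ we get
\[
I(u)=1+\sum_k(\iota(x_k)-1)-(\iota(y)-1).
\]
For a generator of $\cF$ from $L_i$ to $L_j$, and for a mixed generator from $\psi(L_i)$ to $L_j$, put respectively
\[
B(x)=\int_{\tilde x}\Theta+f_i(\tilde x(0))-f_j(\tilde x(1)),\qquad
B(x)=\int_{\tilde x}\Theta+(f_i+F)\big(\tilde\psi^{-1}\tilde x(0)\big)-f_j(\tilde x(1)).
\]
For mixed or upper $u$, integrate $\Theta$ around $\gamma$, applying \eqref{eq:cartan} on the lower boundary. The result is
\[
\int_\gamma\Theta=t\,a(u)+\sum_kB(x_k)-B(y).
\]
By \eqref{eq:stokes}, the function $A=B+\kappa(\iota-1)$ works. Lower discs are $\psi$-images of upper ones and have the same areas.
\end{proof}

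From now on we replace each generator $x$ by $T^{-A(x)}x$. In this basis a rigid disc has weight $\pm T^\kappa T^{t\,a(u)}$. In particular, the operations of $\cF$ are $T^\kappa$ times operations with integer coefficients. (Discs in $\cF$ with given asymptotics have a fixed area, so they are finite in number.)

For $c>0$, let $\sigma_c$ be the continuous field automorphism $\sum n_jT^{e_j}\mapsto\sum n_jT^{ce_j}$ of $\Lambda$. A twisted complex $P$ is a finite list of shifted objects together with a strictly triangular matrix $\delta_P$ satisfying $\sum_d\mu^d(\delta_P,\dots,\delta_P)=0$. After division by $T^\kappa$, this is a system of polynomial equations over $\bZ$ in the coordinates of $\delta_P$. So applying $\sigma_c$ to these coordinates gives another twisted complex $P^c$, on the same list of objects.

Now fix $\psi$ of flux $t_0\alpha$, together with mixed data. The complex $C(\psi;P,Q)$ has a finite dimension $N$, which is unchanged if $P,Q$ are replaced by $P^c,Q^c$. Its differential is $\sum\pm\mu(\delta_Q,\dots,\delta_Q,\cdot,\delta_P,\dots,\delta_P)$. The matrix of this differential is $T^\kappa D_\psi(t_0;P,Q)$, where
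\begin{equation}\label{eq:D}
D_\psi(t;P,Q)=\sum_uT^{t\,a(u)}M_u(P,Q).
\end{equation}
The sum runs over rigid mixed discs with a bounded number of inputs, since $\delta_P$ and $\delta_Q$ are strictly triangular. The entries of $M_u(P,Q)$ are polynomials over $\bZ$ in the coordinates of $\delta_P$ and $\delta_Q$. These polynomials are determined by the sign and asymptotics of $u$ and by the two lists of objects.

We consider \eqref{eq:D} for every $t$ at which it converges, meaning that $t\,a(u)\to+\infty$ or the sum is finite. It converges at $t$ if and only if it converges at $ct$, and then
\begin{equation}\label{eq:scaling}
D_\psi(ct;P^c,Q^c)=\sigma_c\big(D_\psi(t;P,Q)\big).
\end{equation}

\section{Nearby symplectomorphisms}\label{sec:local}

The next lemma is Fukaya's trick, and it does not use monotonicity. We let the diffeomorphism depend on the point of the domain, so that the data on the two copies of $\cF$ remain the prescribed ones.

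\begin{lem}\label{lem:trick}
Suppose that $\psi(L_i)$ is transverse to $L_j$ for all $i,j$. There are mixed data for $\psi$, a closed $1$-form $\beta$ cohomologous to $\alpha$, and $\epsilon>0$ with the following property. For $|s|<\epsilon$, the map $\psi_s=\phi_\beta^s\circ\psi$ has mixed data with the same generators, and there is a bijection $u\mapsto u_s$ between the rigid mixed discs for $\psi$ and for $\psi_s$. This bijection is continuous in $s$, and it preserves asymptotics, signs and $a(u)$.
\end{lem}
\begin{proof}
By transversality, we can choose mixed data for $\psi$ with zero Hamiltonian term on the mixed thin parts. We take the $J_z$ compatible and from a $C^0$-bounded set.

Put $K=\bigcup_i\psi(L_i)$ and $K'=\bigcup_jL_j$. The set $K\cap K'$ is finite, so we can choose $\beta$ to vanish near it. Then $K\cap\supp\beta$ and $K'\cap\supp\beta$ are disjoint compact sets. Multiplying $X_\beta$ by a cut-off function, we obtain a vector field $V$ that equals $X_\beta$ near $K$ and vanishes near $K'$.

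On each disc choose a smooth family $V_z$, $z\in S$, in the convex hull of $X_\beta$, $V$ and $0$, such that
\begin{itemize}
\item $V_z$ is $X_\beta$ on lower thin parts, $V$ on mixed thin parts, and $0$ on upper thin parts;
\item $V_z$ lies in the segment $[X_\beta,V]$ along lower boundary arcs, and in $[V,0]$ along upper ones;
\item $V_z$ is identically $X_\beta$ on lower discs, and identically $0$ on upper discs.
\end{itemize}
These conditions are convex and are preserved by gluing. So the choices can be made consistently, by induction on the number of ends. Let $g^s_z$ be the time-$s$ flow of $V_z$, and transport all the data by $g^s_z$ as in \eqref{eq:transport}.

We check that, for $|s|$ below a bound independent of the disc, the result is a system of data for $\psi_s$.
\begin{itemize}
\item Along lower boundary arcs, $g^s_z=\phi^s_\beta$ on $K$. Along upper arcs, $g_z^s$ fixes $K'$ pointwise. So the boundary conditions become $\psi_s(L_i)$ and $L_j$, and the transported $Y$ is tangent to them along $\partial S$.
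\item On lower discs and lower thin parts, the data are pushed forward by $\phi^s_\beta$. On upper ones they are unchanged.
\item On mixed thin parts, $g^s_z$ is the flow of $V$, so the Hamiltonian term is still zero. This flow takes $\psi(L_i)$ to $\psi_s(L_i)$ and fixes $K'$ pointwise, so the mixed generators are unchanged.
\item The $V_z$ range over a compact set, so $(g^s_z)^*\omega\to\omega$ uniformly as $s\to0$. Since the $J_z$ are bounded, all $(g^s_z)_*J_z$ are tame. Their holomorphic spheres and discs are the images of those for $J_z$, so there are no new bubbles.
\end{itemize}
Put $u_s(z)=g_z^s(u(z))$. Transport preserves regularity, asymptotics and signs. Finally, $\partial_-u_s=\phi^s_\beta(\partial_-u)$. So $\psi_s^{-1}(\partial_-u_s)=\psi^{-1}(\partial_-u)$, and $a(u_s)=a(u)$.
\end{proof}

\begin{cor}\label{cor:local}
For every $t_0\in\bR$ there are $\psi$ of flux $t_0\alpha$, mixed data for $\psi$, and $\epsilon>0$ such that, for all $P,Q$ and all $t$ with $|t-t_0|<\epsilon$, the sum \eqref{eq:D} converges and
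\[
r(t;P,Q)=N-2\rk D_\psi(t;P,Q).
\]
\end{cor}
\begin{proof}
Compose $\phi^{t_0}_\alpha$ with a generic Hamiltonian diffeomorphism to get a $\psi$ to which Lemma \ref{lem:trick} applies. For $s=t-t_0$, the map $\psi_s$ has flux $t\alpha$. The differential of $C(\psi_s;P,Q)$ has matrix $T^\kappa D_{\psi_s}(t;P,Q)$, which converges by Gromov compactness. By the lemma, $D_{\psi_s}$ and $D_\psi$ agree term by term.
\end{proof}

\section{Rescaling the flux and proof of Theorem \ref{thm:main}}\label{sec:proof}

Apply Corollary \ref{cor:local} at $t_0=0$, and write $D_0$ and $N_0$ for the resulting $D_\psi$ and $N$. The theorem will follow from the fact that this local formula holds globally.

\begin{prop}\label{prop:global}
For all twisted complexes $P,Q$, the sum $D_0(t;P,Q)$ is finite, and
\[
r(t;P,Q)=N_0-2\rk D_0(t;P,Q)\qquad\text{for every }t\in\bR.
\]
\end{prop}
\begin{proof}
At flux zero, Lemma \ref{lem:area} shows that the area of a rigid mixed disc is determined by its asymptotics. Only finitely many asymptotics occur in \eqref{eq:D}, so the sum is finite by Gromov compactness.

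Fix $t,P,Q$, and put $\rho(c)=r(ct;P^c,Q^c)$ for $c>0$. Given $c_0\geq0$, take $\psi$ from Corollary \ref{cor:local} at $t_0=c_0t$. For all $c>0$ close to $c_0$, the corollary and \eqref{eq:scaling} give
\[
\rho(c)=N-2\rk D_\psi(ct;P^c,Q^c)=N-2\rk D_\psi(t;P,Q),
\]
because a field automorphism preserves rank. The right-hand side does not involve $c$. The cases $c_0>0$ show that $\rho$ is locally constant, hence constant. The case $c_0=0$ shows that its value is $N_0-2\rk D_0(t;P,Q)$. Since $\rho(1)=r(t;P,Q)$, we are done.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $P,Q$ from Lemma \ref{lem:reduction}. By Proposition \ref{prop:global},
\[
4\dim HF(\psi(L),L')=N_0-2\rk D_0(t;P,Q)
\]
for every $\psi$ of flux $t\alpha$. This applies to $\psi=\phi^t_\alpha$. If $[\alpha]$ is the flux of an isotopy ending at $\phi$, it also applies to $\psi=\phi^k$ with $t=k$. So it suffices to show that $D_0(t;P,Q)$ attains its maximal rank for all but finitely many $t$.

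Choose a minor of that size which is non-zero for some $t$. As $D_0$ is a finite sum, the minor has the form
\[
\lambda_1T^{tb_1}+\dots+\lambda_nT^{tb_n},
\]
with $n\geq1$, distinct real numbers $b_j$, and non-zero $\lambda_j\in\Lambda$ independent of $t$. If it vanishes at $t$, two of its terms must have the same valuation. Thus $\val\lambda_i+tb_i=\val\lambda_j+tb_j$ for some $i\neq j$. Each of these finitely many equations has exactly one solution $t$.
\end{proof}

\section{Generic flux and proof of Theorem \ref{thm:generic}}\label{sec:generic}

Here $M$ need not be monotone. We use only Lemma \ref{lem:trick}, for the collection $\{L,L'\}$, and the Hamiltonian invariance of Floer cohomology.

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Let $\alpha$ represent the flux. Call $t\neq0$ \emph{good} if $t\alpha$ has no non-zero period in $G$. The non-zero integers are good, and so are all but countably many real numbers. Since the good numbers are dense and $\bR$ is connected, it suffices to show that every $t_0$ has a neighbourhood on whose good points $\dim HF(\phi^t_\alpha(L),L')$ is constant.

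Apply Lemma \ref{lem:trick} to a generic $\psi$ of flux $t_0\alpha$, and write $t=t_0+s$. Fix a minor of the Floer differential of $(\psi_s(L),L')$. It equals $\sum_U\pm T^{\omega(U_s)}$. Here $U$ runs over the tuples of rigid strips for $\psi$ that match the chosen columns bijectively with the chosen rows, $\omega(U_s)$ is the total area, and the signs do not depend on $s$.

Two such tuples $U_s$ and $U'_s$, the second with reversed orientation, join at their corners to form a surface with boundary circles on $\psi_s(L)$ and $L'$. Drag the circles of the first kind back to $L$ along the isotopy. This gives
\[
\omega(U_s)-\omega(U'_s)=g+tb,
\]
where $g\in G$ and $b$ is a period of $\alpha$ that does not depend on $s$. The number $g$ is continuous in $s$ and $G$ is countable, so $g$ does not depend on $s$ either. At a good $t$, the difference vanishes exactly when $g=b=0$. Hence the same terms cancel at all good $t$ with $|t-t_0|<\epsilon$, and the minor vanishes at all of these or at none. So the differential has the same rank at all of them.
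\end{proof}

\end{document}
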